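\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sign}{sign}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
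\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{Morse complexity and characters near the Cartan involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Manin, Tshishiku and Weinberger proved that, for a Lie group with discrete
  series, a homology class of a locally symmetric space has positive Morse
  complexity whenever the compact dual detects it. Their proof treats the
  simple groups one at a time. We give a short uniform proof, which reads the
  Chern signature of a Hermitian representation as the Taylor series of a
  character at the Cartan involution. The same argument applies to all
  characteristic classes of flat bundles with semisimple structure group,
  whether or not the group has discrete series.
\end{abstract}
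\maketitle

\section{Introduction}

The \emph{Morse complexity} $\MC(M)$ of a closed manifold $M$ is the number of
handles in a smallest handle decomposition. Following Gromov
\cite[\S8$\frac12$]{GrPC}, one uses it to measure homology classes. For
$\alpha\in H_m(Y;\ZZ)$, let $\MC(\alpha)$ be the infimum of $\MC(M)/n$ over all
$n\ge1$ and all maps $f:M\to Y$ from closed oriented manifolds with
$f_*[M]=n\alpha$.

Manin, Tshishiku and Weinberger \cite{MTW} showed that $\MC(\alpha)=0$ when $m$
is odd, and found many classes for which it is positive. Let $G$ be a semisimple
Lie group with symmetric space $X=G/K$, and let $\Gamma<G$ be a lattice. Each
$G$-invariant form on $X$ defines a cohomology class of $B\Gamma$, called a
\emph{Matsushima class} after \cite{Mat}. (If $\Gamma$ is torsion-free, then
$B\Gamma=\Gamma\backslash X$.) Our purpose is to give a short proof of their main
lower bound.

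\begin{thmA}[{\cite[Theorems B and 2.8]{MTW}}]\label{intro:main}
  Suppose that $G$ has discrete series representations. If a Matsushima class
  takes a nonzero value on $\alpha\in H_m(B\Gamma)$, then $\MC(\alpha)>0$.
\end{thmA}

The quantitative form, which also covers bordism classes and open books, is
Theorem \ref{thm:precise}. It has the following consequence, also due to
\cite{MTW}.

\begin{cor}\label{cor:volume}
  If $G$ has discrete series, there is $c>0$ such that every closed oriented
  locally symmetric manifold $N=\Gamma\backslash X$ satisfies
  $\MC(N)\ge\MC([N])\ge c\vol(N)$. No such $N$ has an open book decomposition.
\end{cor}

We deduce these results from an inequality that needs neither a lattice nor
discrete series. A homomorphism $\rho:\pi_1M\to G$ determines a flat bundle, and
hence a map $\rho^*:H^*(BG)\to H^*(M)$. Writing $L(M)$ for Hirzebruch's class, set
\[\sigma_\omega(M,\rho)=\langle\rho^*\omega\cup L(M),[M]\rangle,
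  \qquad \omega\in H^*(BG).\]

\begin{thmA}\label{intro:flat}
  Let $G$ be any semisimple group, let $\omega\in H^*(BG)$, and let $m\ge0$.
  There is a constant $C>0$ such that
  \[|\sigma_\omega(M,\rho)|\le C\cdot\MC(M)\]
  for every closed oriented $m$-manifold $M$ and every $\rho:\pi_1M\to G$. If $M$
  has an open book decomposition, then $\sigma_\omega(M,\rho)=0$.
\end{thmA}

This is an analogue, with handles in place of simplices, of Gromov's theorem that
characteristic classes of flat bundles are bounded \cite{GrVol}. It applies, for
instance, to the Euler class of flat $\SL_{2n}(\RR)$-bundles, although that group
has no discrete series for $n\ge2$.

The overall strategy is that of Lusztig \cite{Lusztig}, Gromov \cite{GrPC} and
\cite{MTW}. The signature of a Hermitian local system is bounded by its rank times
the number of handles, and the index theorem expresses it through a characteristic
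class, the \emph{Chern signature}. The difficulty is to show that Chern signatures
span the cohomology of $BG$ up to any given degree. Lusztig did this for
$\Sp_{2n}(\RR)$. In \cite[\S3]{MTW} it is done by computation for five classical
families and ten exceptional groups, and the authors ask for a less computational
argument. They also report that Gromov appears to have had a method for
fundamental classes that avoids the classification. We do not know what that
method was.

Our argument is as follows. Adjoin the Cartan involution $\theta$ to the compact
form of $G$. Each representation of the resulting compact group gives a Hermitian
representation whose Chern signature is the character, restricted to
$\theta\exp\fk$. Near $\theta$, this set is a normal slice to the conjugacy class
of $\theta$. So every invariant polynomial on $\fk$ extends locally to a smooth
class function, which the Peter--Weyl theorem approximates by characters. No
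roots, weights, Weyl groups or Adams operations appear.

Both halves of this argument are known in other settings. Obtaining invariant
Hermitian forms from the Cartan involution is classical; see \cite{ALTV}, and
especially \cite[\S1]{AV}, where the signature is expressed as a character value
on the same extended group. Restricting class functions to a slice is
Harish-Chandra's method of descent, and an algebraic version of our Lemma
\ref{lem:taylor}, for completed representation rings, appears in
\cite[\S3]{FHT}. Our contribution is to combine the two. We prove both directly,
and no proof below relies on \cite{MTW}.

The method says nothing about Matsushima classes that are not characteristic
classes. In particular, it leaves open the question, raised in \cite{MTW}, of
fundamental classes of even-dimensional locally symmetric manifolds with Euler
characteristic zero.

\section{Main results}

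In this section we recall what we need about twisted signatures, and then derive
Theorem \ref{intro:main} from Theorem \ref{intro:flat}.

Manifolds are smooth, closed and oriented, and coefficients are complex unless
indicated. A semisimple group $G$ is assumed to have finitely many components,
and its identity component $G^0$ to have finite center. (For Matsushima classes
the last condition is no restriction, since $G$ can be replaced by $\Ad G$.) Let
$K<G$ be a maximal compact subgroup, and let $\fg=\fk\oplus\fp$ be the Cartan
decomposition, with involution $\theta$. Let $U$ be the simply connected compact
group with Lie algebra $\fu=\fk\oplus i\fp$. Inside its complexification $U_\CC$,
let $G_1$ and $K_1$ be the connected subgroups with Lie algebras $\fg$ and $\fk$.
Then $G_1$ is a linear group with finite center, $K_1$ is a maximal compact
subgroup of $G_1$, and $X_u=U/K_1$ is the compact dual of $X$.

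Chern--Weil theory identifies $H^{2j}(BG)=H^{2j}(BK)$ with the $K$-invariant
homogeneous polynomials of degree $j$ on $\fk$, and the odd cohomology vanishes.
We normalize so that the Chern character of a representation $W$ of $K$ is the
power series $\xi\mapsto\tr_W(e^\xi)$.

\subsection{Signatures of local systems}

Let $M$ have dimension $2k$, and let $E\to M$ be a flat complex vector bundle with
a parallel nondegenerate Hermitian form. The intersection form on $H_k(M;E)$ is
nondegenerate, and it is Hermitian after multiplication by $i$ when $k$ is odd.
Let $\Sign(M;E)$ be its signature. Choose an orthogonal splitting
$E=E^+\oplus E^-$ into positive and negative definite subbundles, not necessarily
flat. The twisted signature theorem \cite{Atiyah,Lusztig,Meyer} states that, with
a suitable sign convention in each dimension,
\begin{equation}\label{eq:index}
  \Sign(M;E)=\sum_j2^j\big\langle\ch_j(E^+-E^-)\cup L(M),[M]\big\rangle,
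\end{equation}
where $\ch_j$ is the component of the Chern character in degree $2j$.

An \emph{open book decomposition} of $M$ consists of a closed submanifold $B$,
possibly empty, with a tubular neighborhood $B\times D^2$, and a fiber bundle
$M\setminus B\to S^1$ that equals the angular coordinate near $B$. The closures of
the fibers are the \emph{pages}. The next lemma is standard; for part (ii), compare
\cite{Wink} and \cite[\S29]{Ranicki}.

\begin{lem}\label{lem:signature}
  Let $M$ and $E$ be as above.
  \begin{enumerate}[(i)]
  \item $|\Sign(M;E)|\le\rk(E)\cdot\MC(M)$.
  \item If $M$ has an open book decomposition, then $\Sign(M;E)=0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  A handle decomposition gives a chain complex computing $H_*(M;E)$, with $\rk(E)$
  generators for each handle. This proves (i).

  For (ii), let $\Sigma$ be a page and let $W\subset H_k(M;E)$ be the image of
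  $H_k(\Sigma;E)$. A class is orthogonal to $W$ exactly when its Poincar\'e dual
  restricts to zero on $\Sigma$, that is, when it comes from
  $H^k(M,\Sigma;E)\cong H_k(M\setminus\Sigma;E)$. So $W^\perp$ is the image of
  $H_k(M\setminus\Sigma;E)$. Now
  $M\setminus\Sigma\cong(\Sigma\setminus B)\times(0,1)$, and turning the pages
  homotopes its inclusion in $M$ to the projection onto $\Sigma\setminus B$. Since
  $\Sigma\setminus B\hookrightarrow\Sigma$ is a homotopy equivalence, we get
  $W^\perp=W$. Hence the signature is zero.
\end{proof}

\subsection{Lower bounds from Matsushima classes}

Let $\cI$ be the algebra of $G$-invariant forms on $X$. These forms are closed, and
evaluation at the base point gives
\[\cI=(\Lambda\fp_\CC^*)^K\subset(\Lambda\fp_\CC^*)^{\fk}=H^*(X_u).\]
The last equality holds because each class on $X_u$ has a unique $U$-invariant
representative. For connected $G$ the inclusion is an equality, so the dual space
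$\cI^\vee$ is $H_*(X_u)$.

A homomorphism $\rho:\pi_1Y\to G$ assigns to $\eta\in\cI$ a class
$\rho^*\eta\in H^*(Y)$. When $Y$ is a manifold, it is obtained by pulling $\eta$
back along an equivariant map $\widetilde Y\to X$. When $\rho$ is the inclusion of
a lattice, it is the Matsushima class. We write $\rho_*:H_*(Y)\to\cI^\vee$ for the
dual map. The following classical fact is our only use of discrete series.

\begin{lem}\label{lem:characteristic}
  If $G$ has discrete series, then for every $\eta\in\cI$ there is
  $\omega\in H^*(BG)$ such that $\rho^*\eta=\rho^*\omega$ for all $Y$ and $\rho$.
\end{lem}

\begin{proof}
  By Harish-Chandra's criterion \cite{HC}, $K_1$ and $U$ have the same rank. For
  compact connected groups of equal rank, $H^*(BK_1)\to H^*(U/K_1)$ is surjective
  \cite[\S26]{Borel}. So $\eta$, viewed on $X_u$, is the Chern--Weil form of some
  $\fk$-invariant polynomial $P$ for the invariant connection on $U\to X_u$. That
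  connection and the invariant connection on $G\to X$ have the same complexified
  curvature at the base point, namely
  $-[\,\cdot\,,\cdot\,]:\fp_\CC\times\fp_\CC\to\fk_\CC$. Therefore $\eta$ is also
  the Chern--Weil form of $P$ on $X$. After averaging over $K$, we may assume that
  $P$ is $K$-invariant, so that it defines a class $\omega\in H^*(BG)$.

  If $Y$ is a manifold, pulling back $G\to X$ along an equivariant map
  $\widetilde Y\to X$ gives a reduction of the flat bundle to $K$, together with a
  connection. Hence $\rho^*\eta=\rho^*\omega$. The general case follows because
  rational homology is spanned by images of manifolds.
\end{proof}

The \emph{higher signature class} of a map $f:M\to Y$ is
$s(f)=f_*(L(M)\cap[M])$. We can now state the full form of Theorem
\ref{intro:main}.

\begin{thm}\label{thm:precise}
  Suppose that $G$ has discrete series, and fix $m\ge0$ and a norm on $\cI^\vee$.
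  There is $c>0$ such that the following hold for every connected space $Y$ and
  every $\rho:\pi_1Y\to G$, in particular for those that factor through a lattice.
  \begin{enumerate}[(i)]
  \item Every $\alpha\in H_m(Y;\ZZ)$ satisfies $\MC(\alpha)\ge c\|\rho_*\alpha\|$.
  \item If $M'\to Y$ is bordant to $n$ copies of $f:M^m\to Y$, then
    $\MC(M')\ge cn\|\rho_*s(f)\|$.
  \item If $f:M^m\to Y$ has $\rho_*s(f)\neq0$, then $M$ has no open book
    decomposition.
  \end{enumerate}
  For every semisimple $G$, the same statements hold with $H_{\le m}(BG)$ in place
  of $\cI^\vee$.
\end{thm}

\begin{proof}
  Choose a homogeneous basis of $\cI$, and represent it by classes
  $\omega_1,\dots,\omega_r\in H^*(BG)$ using Lemma \ref{lem:characteristic}. For
  the last assertion, take instead a homogeneous basis of $H^{\le m}(BG)$. All
  norms on a finite-dimensional space are equivalent, so we may assume that
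  $\|\rho_*x\|=\max_i|\langle\rho^*\omega_i,x\rangle|$. Then
  \[\|\rho_*s(f)\|=\max_i|\sigma_{\omega_i}(M,\rho\circ f_*)|.\]
  By Theorem \ref{intro:flat}, this is at most $C\cdot\MC(M)$ for a uniform $C$, and
  it is zero for open books. Since $s$ is an additive bordism invariant, (ii) and
  (iii) follow with $c=1/C$. If $f_*[M]=n\alpha$, then $n\alpha$ is the component
  of $s(f)$ in degree $m$. Thus
  $n\|\rho_*\alpha\|\le\|\rho_*s(f)\|\le C\cdot\MC(M)$, which gives (i).
\end{proof}

Theorem \ref{intro:main} is the case $Y=B\Gamma$ of (i). For Corollary
\ref{cor:volume}, replace $G$ by the subgroup preserving the orientation of $X$.
The volume form then lies in $\cI$ and takes the value $\vol(N)$ on $[N]$, so (i)
and (iii) apply.

\begin{rmk}
  Two hypotheses are left implicit in places in \cite{MTW}. Discrete series is
  assumed in their Theorem 2.8 but not repeated in their Theorem B; it cannot be
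  dropped, since Morse complexity vanishes in odd degrees. Also, the maps
  $M\to BG$ in their Theorem 2.8 must be understood to classify flat bundles, as
  the maps $S^2\to B\SL_2(\RR)\simeq\CC P^\infty$ show.
\end{rmk}

\section{Density of the Chern signature}

A \emph{Hermitian representation} of $G_1$ is a finite-dimensional complex
representation $V$ with an invariant nondegenerate Hermitian form. It splits under
$K_1$ as an orthogonal sum $V^+\oplus V^-$ of positive and negative definite parts.
As in \cite{MTW}, its \emph{Chern signature} is
\[\gamma(V)=\ch(V^+)-\ch(V^-)\in\prod_{j\ge0}H^{2j}(BG_1;\QQ).\]
The following theorem contains \cite[Theorem 3.1]{MTW}, which assumes discrete
series.

\begin{thm}\label{thm:dense}
  For every real semisimple Lie algebra $\fg$ and every $k\ge0$, the Chern
  signatures of Hermitian representations of $G_1$, truncated above degree $2k$,
  span $H^{\le2k}(BG_1;\QQ)$.
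\end{thm}

Before proving it, we show that it implies Theorem \ref{intro:flat}.

\begin{proof}[Proof of Theorem \ref{intro:flat}]
  We may assume that $M$ is connected. We may also assume that $m=2k$, since
  $\rho^*\omega\cup L(M)$ has only even-degree components.

  First let $G=G_1$, and let $\omega_j$ be the component of $\omega$ in degree $2j$.
  By Theorem \ref{thm:dense}, there are finitely many Hermitian representations
  $V_i$ and scalars $a_i$ with
  \[\sum_ia_i\gamma(V_i)=\sum_j2^{-j}\omega_j\quad\text{in degrees at most }2k.\]
  The flat bundle $E_i=\widetilde M\times_\rho V_i$ has
  $\ch(E_i^+-E_i^-)=\rho^*\gamma(V_i)$, so \eqref{eq:index} gives
  \[\sigma_\omega(M,\rho)=\sum_ia_i\Sign(M;E_i).\]
  Both assertions now follow from Lemma \ref{lem:signature}, for any
  $C\ge\sum_i|a_i|\dim V_i$.

  For general $G$ we pass to a finite cover of $M$, much as in \cite[\S3]{MTW}. The
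  groups $G^0$ and $G_1$ are finite covers of the same adjoint group, so the
  cohomology rings of the three classifying spaces are identified. Let
  $\omega'\in H^*(BG_1)$ correspond to the restriction of $\omega$ to $BG^0$. The
  group $\pi=\rho^{-1}(G^0)$ has finite index in $\pi_1M$, so the preimage
  $\Lambda<G_1$ of $\Ad\rho(\pi)$ is finitely generated. By Selberg's lemma
  \cite{Selberg}, a finitely generated subgroup of $\GL_n(\CC)$ has a torsion-free
  subgroup of finite index. Such a subgroup of $\Lambda$ injects into the adjoint
  group. Hence there are a cover $M'\to M$ of some finite degree $d$ and a
  homomorphism $\rho':\pi_1M'\to G_1$ such that $\pi_1M'\subset\pi$ and
  $\Ad\rho'=\Ad\rho$ on $\pi_1M'$. By the first case,
  \[d\,|\sigma_\omega(M,\rho)|=|\sigma_{\omega'}(M',\rho')|
    \le C\cdot\MC(M')\le Cd\cdot\MC(M).\]
  Here $C$ depends only on $\omega'$ and $m$, and $d$ cancels. Finally, an open book
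  decomposition of $M$ pulls back to one of $M'$, and then both signatures vanish.
\end{proof}

\subsection{Chern signatures as characters}

Since $U$ is simply connected, $\theta$ integrates to an involution of $U$. Form
the compact group
\[\widehat U=U\rtimes\{1,\theta\}.\]

\begin{lem}\label{lem:character}
  Let $V$ be a finite-dimensional representation of $\widehat U$, with character
  $\chi_V$. Then $V$ is a Hermitian representation of $G_1$ for which $\gamma(V)$ is
  the Taylor series at $0$ of
  \[\xi\mapsto\chi_V(\theta e^\xi),\qquad\xi\in\fk.\]
\end{lem}

\begin{proof}
  The action of $U$ extends holomorphically to $U_\CC$, so $G_1$ acts on $V$. Choose
  a $\widehat U$-invariant inner product $(\cdot,\cdot)$. Then $\theta$ acts as a
  self-adjoint involution, so $h(v,w)=(\theta v,w)$ is a nondegenerate Hermitian
  form. An element $\xi\in\fk$ is skew-adjoint and commutes with $\theta$. An element
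  $\xi\in\fp\subset i\fu$ is self-adjoint and anticommutes with $\theta$. In both cases
  \[h(\xi v,w)+h(v,\xi w)=\big((\theta\xi+\xi^*\theta)v,w\big)=0,\]
  so $h$ is invariant under the connected group $G_1$. We can take $V^\pm$ to be the
  $\pm1$-eigenspaces of $\theta$, and then
  $\tr_{V^+}(e^\xi)-\tr_{V^-}(e^\xi)=\tr_V(\theta e^\xi)$.
\end{proof}

\subsection{Taylor polynomials of characters}

It remains to see that characters of a compact group have all the Taylor
polynomials that symmetry allows.

\begin{lem}\label{lem:taylor}
  Let $H$ be a compact Lie group, and let $s\in H$ have centralizer $Z$, with Lie
  algebra $\fz$. For every $Z$-invariant polynomial $P$ on $\fz$ and every $k\ge0$,
  there is a finite linear combination $f$ of characters of $H$ such that
  \[f(se^\xi)=P(\xi)+O(|\xi|^{k+1})\qquad\text{as $\xi\to0$ in $\fz$.}\]
\end{lem}

\begin{proof}
  Give $H$ a bi-invariant metric. After left translation to the identity, the
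  tangent space at $s$ to the conjugacy class of $s$ is the image of
  $\Ad(s^{-1})-1$. Since $\Ad(s^{-1})$ is orthogonal, the normal space is the kernel
  of this map, which is $\fz$. Thus the conjugacy class has normal bundle
  $H\times_Z\fz$ and normal exponential map $[g,\xi]\mapsto gse^\xi g^{-1}$. By the
  tubular neighborhood theorem, this map is an open embedding on
  $\{|\xi|<\varepsilon\}$ for some $\varepsilon>0$. Let $\beta$ be a smooth function
  equal to $1$ near $0$ and to $0$ on $[\varepsilon/2,\infty)$. Then
  \[F(gse^\xi g^{-1})=\beta(|\xi|)P(\xi)\qquad(|\xi|<\varepsilon),\]
  extended by zero, defines a smooth class function $F$ on $H$.

  By the Peter--Weyl theorem, the partial sums $F_n$ of the expansion of $F$ in
  irreducible characters converge to $F$ in $L^2$. These characters are
  eigenfunctions of the Laplacian $\Delta$, so also $\Delta^rF_n\to\Delta^rF$ in
  $L^2$ for every $r$. By the Sobolev embedding theorem, $F_n\to F$ in $C^k$.

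  As $f$ ranges over the span of the characters, the order $k$ Taylor polynomials of
  $\xi\mapsto f(se^\xi)$ form a linear subspace of a finite-dimensional space. This
  subspace is closed, so it contains the Taylor polynomial of
  $\xi\mapsto F(se^\xi)$, which is that of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
  By a theorem of Cartan, an involutive automorphism of a simply connected compact
  Lie group has connected fixed group \cite[Ch.~VII, Theorem 8.2]{Helgason}. So the
  centralizer of $\theta$ in $\widehat U$ is $Z=K_1\times\{1,\theta\}$. Its Lie
  algebra is $\fk$, on which $\theta$ acts trivially. The $Z$-invariant polynomials
  on $\fk$ are therefore exactly the elements of $H^*(BG_1)$.

  Apply Lemma \ref{lem:taylor} with $H=\widehat U$ and $s=\theta$. By Lemma
  \ref{lem:character}, every class in $H^{\le2k}(BG_1;\CC)$ is a linear combination
  of truncated Chern signatures. These are rational classes, so they also span
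  $H^{\le2k}(BG_1;\QQ)$ over $\QQ$.
\end{proof}

\end{document}
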